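\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\begin{document}

\title[Conditional full support from It\^o's formula]{Conditional full support of stochastic integrals\\ from It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Pakkanen's theorems on the conditional full support (CFS) of processes $Z=H+k\cdot W$, where $W$ is a Brownian motion. His two cases, with independent and with progressive coefficients, both follow from one application of It\^o's formula to a weighted squared cosine, whose drift is a perfect square. The argument needs no change of measure, no time change of a martingale, and no support theorem for Gaussian measures. It also weakens the hypotheses in both cases. In particular, the uniform bound on the quadratic variation, whose necessity was left open, can be replaced by exponential moments.
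\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
This note gives a simple proof that certain stochastic integrals have \emph{conditional full support}, in the sense of Guasoni, R\'asonyi, and Schachermayer \cite{GRS}. We begin with the definition.

Fix $T\in(0,\infty)$ and a complete probability space $(\Omega,\mathscr F,\proba)$. Write $C_x([t,T])$ for the set of continuous real functions on $[t,T]$ that start from $x$, with the uniform topology. A continuous process $(Z_t)_{t\in[0,T]}$ adapted to a filtration $\GG=(\G_t)_{t\in[0,T]}$ has \emph{conditional full support} with respect to $\GG$, or $\GG$-CFS, if for every $t\in[0,T)$,
\begin{equation}\label{def}
\operatorname{supp}\big(\mathrm{Law}\big[(Z_u)_{u\in[t,T]}\,\big|\,\G_t\big]\big)=C_{Z_t}([t,T])\quad\text{a.s.}
\end{equation}
When no filtration is named, the natural filtration of $Z$ is meant. Our conclusions hold both for its raw version and for its usual augmentation.

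\subsection{Main results of the paper}
Let $W$ be a Brownian motion and $H$ a continuous process. Pakkanen \cite[Theorems 3.1, 3.12, and 3.18]{Pak} proved that
\begin{equation}\label{Z}
Z_t:=H_t+\int_0^t k_s\,\ud W_s,\quad t\in[0,T],
\end{equation}
has CFS in each of the following cases.
\begin{enumerate}
\item[(Z$^1$)] The pair $(H,k)$ is independent of $W$, and almost every path of $k$ is square integrable and non-zero Lebesgue-a.e.
\item[(Z$^2$)] We have $H=\xi+\int_0^\cdot h_s\,\ud s$, where $h$ and $k$ are progressive functionals of $W$ and of a continuous process $X$, and $W$ is a Brownian motion in the filtration generated by $\xi$, $W$, and $X$. Moreover, $\int_0^Tk_s^2\,\ud s$ is bounded by a constant, and
\[
\E\Big[e^{2\int_0^Th_s^2k_s^{-2}\ud s}\Big]<\infty,\qquad
\E\Big[e^{\gamma\int_0^Tk_s^{-2}\ud s}\Big]<\infty\quad\text{for all }\gamma>0.
\]
\item[(Z$^3$)] The integrator $W$ is replaced by any continuous process with CFS that is independent of $(H,k)$, and the paths of $k$ are of finite variation and bounded away from zero.
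\end{enumerate}
We prove all three results, the first two under weaker hypotheses (Theorems \ref{indep}, \ref{prog}, and \ref{gen}).

The Brownian cases (Z$^1$) and (Z$^2$) rest on a single observation. If $\ud Y=k\,(\ud W+\theta\,\ud t)$ and $a>0$, then
\[
\cos^2(aY)\,\exp\Big(\int(a^2k^2+\theta^2)\,\ud t\Big)
\]
is a local submartingale. It starts from one if $Y$ starts from zero, and it vanishes when $|Y|$ reaches $\pi/(2a)$. So if the exponential is integrable, $Y$ cannot be certain to reach that level (Lemma \ref{tube}). Each of the two theorems then follows from a choice of $\theta$.

\subsection{Motivation}
A positive continuous price process with CFS admits consistent price systems, and hence no arbitrage, under arbitrarily small proportional transaction costs \cite{GRS}. Case (Z$^1$) is the criterion by which CFS is verified in \cite{Pak} for the common stochastic volatility models, and case (Z$^2$) does the same for stochastic differential equations with path-dependent coefficients. It is therefore useful to have a proof that can be given directly after It\^o's formula.

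\subsection{Previous results}
In \cite{Pak}, the two Brownian cases have separate proofs. For (Z$^1$), the probability space is extended, and an approximation argument shows that freezing $(H,k)$ turns $Z$ into a Wiener integral. The Dambis--Dubins--Schwarz theorem and the full support of Wiener measure are then applied, and the result is transferred back to the original space. For (Z$^2$), one first verifies that $W$ remains a Brownian motion under a regular conditional probability. One then follows Stroock and Varadhan \cite{SV}, using Novikov's criterion, Girsanov's theorem, a time change, and again the support of Wiener measure.

Later proofs of related results also reduce to a known process. For moving averages with independent volatility, Pakkanen \cite{PakBSS} combines conditional Gaussianity with Kallianpur's support theorem and a lemma of Cherny \cite{Che}. Herczegh, Prokaj, and R\'asonyi \cite{HPR} treat multidimensional It\^o processes with bounded, uniformly elliptic coefficients. They condition, remove the drift, change time, and compare with a squared Bessel process. None of these reductions is needed below.

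Bounding an exit probability with a barrier function is a classical method, and so is the martingale $e^{a^2t/2}\cos(aW_t)$. The closest precedent we know for Lemma \ref{tube} is Krylov's \cite[Lemma 3.4(i)]{Kry}. There the barrier $(R^2-4|y|^2)^2$, with an exponential weight, is applied to a driftless integral with bounded coefficients, and the drift is handled separately under a smallness assumption. Here the weight absorbs an unbounded drift. In case (Z$^1$), we combine this with a countable choice of the drift among polynomials in the quadratic variation, which replaces the freezing argument.

Several ingredients come from \cite{Pak}: the statements in Section \ref{basic}, the idea of revealing $(H,k)$ at time zero, the reparametrization of the target path by the quadratic variation, and the integration by parts in case (Z$^3$). That last case was already short, and we include it for completeness. No result of \cite{Pak} is used without proof.

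\subsection{Outline of the paper}
Section \ref{basic} restates CFS in terms of unconditional probabilities. Section \ref{main} proves the three theorems, and Section \ref{appl} applies them to price processes.

\subsection{Notations and conventions}
Given $t\in[0,T)$, we write $\widehat Z^t:=(Z_u-Z_t)_{u\in[t,T]}$, and $\|\cdot\|$ is the sup-norm on $[t,T]$. We denote by $\Pol_t$ the countable set of polynomials in $u-t$ with rational coefficients and no constant term. By the Weierstrass theorem, $\Pol_t$ is dense in $C_0([t,v])$ for every $v>t$. An event is \emph{non-null} if it has positive probability.

All processes are jointly measurable. We use two standard facts. First, a Brownian motion with respect to a filtration remains one with respect to its usual augmentation. Second, a jointly measurable adapted process has a progressive modification \cite[Proposition 1.1.12]{KS}, and by Fubini's theorem this modification has the same integrals. Applied to a constant filtration, the second fact allows us to take an integrand $k$ to be $\mathscr B([0,T])\otimes\G_0$-measurable whenever each $k_s$ is $\G_0$-measurable.

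\section{Basic results on conditional full support}\label{basic}

The following is a form of \cite[Lemma 2.3 and Corollary 2.9]{Pak}.

\begin{lem}[Test events]\label{test}
A continuous $\GG$-adapted process $Z$ has $\GG$-CFS if and only if
\begin{equation}\label{crit}
\proba\big[A\cap\{\|\widehat Z^t-f\|<\varepsilon\}\big]>0
\end{equation}
for all $t\in[0,T)$, $f\in\Pol_t$, $\varepsilon>0$, and non-null $A\in\G_t$. In that case, $Z$ has CFS with respect to every smaller filtration to which it is adapted.
\end{lem}

\begin{proof}
Let $\mu$ be a regular conditional law of $\widehat Z^t$ given $\G_t$. Since $Z_t$ is $\G_t$-measurable, \eqref{def} says that $\mu$ a.s.\ charges every open ball of $C_0([t,T])$. The balls with centre in $\Pol_t$ and rational radius form a countable base, so it is equivalent that $\mu(B)>0$ a.s.\ for each ball $B$ with centre in $\Pol_t$. This holds exactly when $\E[\one_A\mu(B)]>0$ for all non-null $A\in\G_t$, which is \eqref{crit}. A smaller filtration has fewer events $A$ to test.
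\end{proof}

By density, \eqref{crit} then holds for all $f\in C_0([t,T])$. The next lemma, which is \cite[Lemma 2.10]{Pak}, is needed only in case (Z$^3$).

\begin{lem}[Usual augmentation]\label{usual}
If $Z$ has $\GG$-CFS, then it has CFS with respect to the usual augmentation of $\GG$.
\end{lem}

\begin{proof}
Adding null sets does not affect \eqref{crit}, so it suffices to test a non-null $A\in\bigcap_{r>t}\G_r$. By continuity, there is $r\in(t,T)$ such that
\[
A':=A\cap\Big\{\sup_{u\in[t,r]}|\widehat Z^t_u-f(u)|<\varepsilon\Big\}\in\G_r
\]
is non-null. Applying \eqref{crit} at time $r$ to $A'$ and $f-f(r)$ gives a non-null subset of $A$ on which $\|\widehat Z^t-f\|<2\varepsilon$.
\end{proof}

\section{Conditional full support for stochastic integrals}\label{main}

\subsection{Independent integrands and Brownian integrators}
We start with case (Z$^1$).

\begin{thm}[Conditional full support]\label{indep}
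Let $H$ be a continuous process, $k$ a process with $\int_0^Tk_s^2\,\ud s<\infty$ a.s., and $W$ a Brownian motion independent of $(H,k)$. Suppose that
\begin{equation}\label{nondeg}
\int_u^vk_s^2\,\ud s>0\quad\text{a.s.\ whenever }0\le u<v\le T.
\end{equation}
Then the process $Z$ in \eqref{Z} has CFS with respect to the usual augmentation $\GG$ of the filtration $\sigma(H,k)\vee\sigma(W_s:s\le t)$, $t\in[0,T]$. In particular, $Z$ has CFS.
\end{thm}

\begin{rem}
Condition \eqref{nondeg} holds in case (Z$^1$), and it also allows $k$ to vanish on a set of positive measure, such as a fat Cantor set. It is necessary for $\GG$-CFS: on the event $\{\int_u^vk_s^2\,\ud s=0\}\in\G_0$ we have $Z_v=Z_u+H_v-H_u$ a.s., so there the conditional law of $Z_v$ given $\G_u$ is a point mass.
\end{rem}

All the stochastic calculus needed for this theorem and the next is contained in the following lemma.

\begin{lem}[Tube estimate]\label{tube}
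Let $\GG$ be a filtration satisfying the usual conditions, $W$ a $\GG$-Brownian motion, $t\in[0,T)$, $\varepsilon>0$, and $a:=\pi/(2\varepsilon)$. For progressive processes $k$ and $\theta$ whose paths are a.s.\ square integrable on $[t,T]$, put
\[
Y_u:=\int_t^uk_s\,\ud W_s+\int_t^uk_s\theta_s\,\ud s,\qquad
\Gamma_u:=\int_t^u(a^2k_s^2+\theta_s^2)\,\ud s,\quad u\in[t,T].
\]
If $A\in\G_t$ and $\E[\one_Ae^{\Gamma_T}]<\infty$, then
\[
\proba[A]\le\E\big[\one_{A\cap\{\|Y\|<\varepsilon\}}\,e^{\Gamma_T}\big].
\]
In particular, if $A$ is non-null, then so is $A\cap\{\|Y\|<\varepsilon\}$.
\end{lem}

\begin{proof}
Write $C:=\cos(aY)$, $S:=\sin(aY)$, and $U:=e^{\Gamma}C^2$. By It\^o's formula,
\begin{align*}
e^{-\Gamma}\,\ud U
&=-2aSC\,\ud Y+a^2k^2(S^2-C^2)\,\ud u+(a^2k^2+\theta^2)C^2\,\ud u\\
&=-2akSC\,\ud W+(akS-\theta C)^2\,\ud u.
\end{align*}
Thus $U\ge1+N$ for a continuous local martingale $N$ with $N_t=0$. Let
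\[
\tau:=T\wedge\inf\{u\ge t:|Y_u|\ge\varepsilon\},\qquad
\tau_n:=\tau\wedge\inf\{u\ge t:|N_u|\ge n\}.
\]
Optional stopping gives $\E[\one_AN_{\tau_n}]=0$, so $\proba[A]\le\E[\one_AU_{\tau_n}]$. Since $0\le U\le e^{\Gamma_T}$, dominated convergence yields $\proba[A]\le\E[\one_AU_\tau]$. On $\{\|Y\|\ge\varepsilon\}$ we have $|aY_\tau|=\pi/2$ and hence $U_\tau=0$. Elsewhere, $U_\tau\le e^{\Gamma_T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
By independence, $W$ is a $\GG$-Brownian motion. Fix $t$, $f$, $\varepsilon$, and $A$ as in Lemma \ref{test}, and define the $\G_0$-measurable continuous paths
\[
g:=f-\widehat H^t,\qquad V_u:=\int_t^uk_s^2\,\ud s,\quad u\in[t,T].
\]
By \eqref{nondeg}, $V$ is a.s.\ strictly increasing, so $g\circ V^{-1}\in C_0([0,V_T])$. By the Weierstrass theorem, the countably many events
\[
A\cap\{V_T\le n,\ \|p(V)-g\|<\varepsilon\}\in\G_t,\qquad p\in\Pol_0,\ n=1,2,\dots,
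\]
cover $A$ up to a null set. Fix $p$ and $n$ for which this event, say $A'$, is non-null.

Apply Lemma \ref{tube} with $\theta:=-k\,p'(V)$. Then $Y=\int_t^\cdot k_s\,\ud W_s-p(V)$, and
\[
\Gamma_T=\int_0^{V_T}\big(a^2+p'(v)^2\big)\,\ud v
\]
is bounded by a constant on $A'$. Hence $A'\cap\{\|Y\|<\varepsilon\}$ is non-null. On this event,
\[
\|\widehat Z^t-f\|=\|Y+p(V)-g\|<2\varepsilon.
\]
As $\varepsilon$ is arbitrary, Lemma \ref{test} completes the proof.
\end{proof}

\subsection{Progressive integrands and Brownian integrators}
In case (Z$^2$), the drift $\theta$ is dictated by the target path, and only integrability has to be checked. We read $0^{-2}$ as $\infty$.

\begin{thm}[Conditional full support]\label{prog}
Let $W$ be a Brownian motion with respect to a filtration $\GG$, let $\xi$ be $\G_0$-measurable, and let $h$ and $k$ be progressive. Put
\[
Q:=\int_0^Th_s^2k_s^{-2}\,\ud s,\qquad R:=\int_0^T(k_s^2+k_s^{-2})\,\ud s.
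\]
Suppose that
\begin{equation}\label{moments}
\E[e^{cQ}]<\infty\ \text{ for some }c>1,\qquad\E[e^{\gamma R}]<\infty\ \text{ for all }\gamma>0.
\end{equation}
Then the process
\[
Z_t:=\xi+\int_0^th_s\,\ud s+\int_0^tk_s\,\ud W_s,\quad t\in[0,T],
\]
has CFS with respect to the usual augmentation of $\GG$. In particular, $Z$ has CFS.
\end{thm}

\begin{rem}
The hypotheses of (Z$^2$) imply \eqref{moments} with $c=2$. It is asked in \cite[Remark 3.15]{Pak} whether the constant bound on $\int_0^Tk_s^2\,\ud s$ can be relaxed. The theorem shows that exponential moments of all orders suffice, and Example \ref{sharp} shows that no single order does.
\end{rem}

\begin{proof}[Proof of Theorem \ref{prog}]
We may assume that $\GG$ satisfies the usual conditions. Almost surely, $k\neq0$ Lebesgue-a.e.\ and $\int_0^T|h_s|\,\ud s\le\sqrt{QR}<\infty$. Fix $t$, $f$, $\varepsilon$, and $A$ as in Lemma \ref{test}. In Lemma \ref{tube}, take $\theta:=\one_{\{k\ne0\}}(h-f')/k$, so that $Y=\widehat Z^t-f$.

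Choose $r\in(1,c)$. Since $(x-y)^2\le rx^2+\frac r{r-1}y^2$, we have $\Gamma_T\le rQ+KR$ with $K:=a^2+\frac r{r-1}\|f'\|^2$. By H\"older's inequality,
\[
\E[e^{\Gamma_T}]\le\E[e^{cQ}]^{r/c}\;\E\big[e^{cKR/(c-r)}\big]^{1-r/c}<\infty.
\]
Lemma \ref{tube} now gives \eqref{crit}.
\end{proof}

\begin{exmp}\label{sharp}
Let $T=1$, $\xi=0$, $h=0$, and $\delta>0$. The process
\[
B_v:=\int_0^{1-e^{-v}}(1-s)^{-1/2}\,\ud W_s,\quad v\ge0,
\]
is a Brownian motion. Let $\eta$ be its exit time from $(-\delta,\delta)$, and put $\tau:=1-e^{-\eta}<1$. Take $k_s:=(1-s)^{-1/2}$ for $s\le\tau$ and $k_s:=1$ for $s>\tau$. Then $Q=0$, $k\ge1$, and $R\le\eta+2$. It is classical that $\E[e^{\gamma\eta}]<\infty$ for $\gamma<\pi^2/(8\delta^2)$. So for any given $\gamma$, we have $\E[e^{\gamma R}]<\infty$ once $\delta$ is small. However, $|Z_\tau|=\delta$ a.s., so $Z$ does not have CFS.
\end{exmp}

\subsection{Independent integrands and general integrators}
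The countable choice used for Theorem \ref{indep} also handles case (Z$^3$), with the CFS of the integrator in place of Lemma \ref{tube}.

\begin{thm}[Conditional full support]\label{gen}
Let $H$ be a continuous process and $k$ a process of finite variation with $\inf_{s\in[0,T]}|k_s|>0$ a.s. Let $X$ be a continuous process that has CFS and is independent of $(H,k)$. Then
\[
Z_t:=H_t+\int_0^tk_s\,\ud X_s,\quad t\in[0,T],
\]
defined by pathwise Riemann--Stieltjes integration, has CFS.
\end{thm}

\begin{proof}
Let $\GG$ be the usual augmentation of $\sigma(H,k)\vee\sigma(X_s:s\le t)$, $t\in[0,T]$. By independence, conditioning additionally on $(H,k)$ does not change the conditional laws of $X$. So $X$ has $\GG$-CFS by Lemma \ref{usual}. The process $Z$ is $\GG$-adapted, as a limit of Riemann sums.

Fix $t$, $f$, $\varepsilon$, and $A$ as in Lemma \ref{test}, and put $g:=f-\widehat H^t$. Since $k$ is of finite variation,
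\[
(Lx)(u):=\int_t^uk_s\,\ud x(s)=k_ux(u)-\int_t^ux(s)\,\ud k_s
\]
a.s.\ defines a bounded linear operator on $C_0([t,T])$. Each $Lx$ is $\G_0$-measurable, and by separability so is the operator norm $\|L\|_{\mathrm{op}}$. The range of $L$ contains every $q\in\Pol_t$, because $L$ maps $\int_t^\cdot q'(s)k_s^{-1}\,\ud s$ to $q$. Hence $L\Pol_t$ is a.s.\ dense, and there are $p\in\Pol_t$ and an integer $n\ge1$ for which
\[
A':=A\cap\{\|L\|_{\mathrm{op}}\le n,\ \|Lp-g\|<\varepsilon\}\in\G_t
\]
is non-null. By \eqref{crit} for $X$, the event $A'\cap\{\|\widehat X^t-p\|<\varepsilon/n\}$ is non-null. On it, $\|\widehat Z^t-f\|=\|L\widehat X^t-g\|<2\varepsilon$, and Lemma \ref{test} applies.
\end{proof}

\section{Applications}\label{appl}

For a positive process $P$, CFS is defined by restricting \eqref{def} to positive paths. Exponentiation is a homeomorphism between the two path spaces, so $P$ has CFS in this sense exactly when $\log P$ has CFS.

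\subsection{Stochastic volatility models}
Suppose that a filtration independent of $W$ carries a Brownian motion $B$ and progressive processes $b$ and $\sigma$ with $\int_0^T(|b_s|+\sigma_s^2)\,\ud s<\infty$ a.s. For $|\rho|<1$ and a constant $P_0>0$, let
\[
\ud P_t=P_t\big(b_t\,\ud t+\rho\sigma_t\,\ud B_t+\sqrt{1-\rho^2}\,\sigma_t\,\ud W_t\big).
\]
Then $\log P$ has the form \eqref{Z}, with $k=\sqrt{1-\rho^2}\,\sigma$ and $(H,k)$ independent of $W$. By Theorem \ref{indep}, $P$ has CFS provided that $\sigma$ satisfies \eqref{nondeg}. This includes the models of \cite[Section 4.1]{Pak}.

\subsection{Stochastic differential equations}
Let $\ud P_t=P_t(b_t\,\ud t+k_t\,\ud W_t)$ with $P_0>0$, where $b$ and $k$ are progressive in a filtration for which $W$ is a Brownian motion. Theorem \ref{prog} applies to $\log P$, with $h=b-k^2/2$, whenever $b$ is bounded and $R$ has all exponential moments, since then $Q$ is at most a constant multiple of $R$. This includes the equations of \cite[Section 4.2]{Pak}, in which $b$, $k$, and $1/k$ are bounded.

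It also includes $k_t=(1+|W_t|)^\alpha$ with $0<\alpha<1$. Here $R\le2T(1+\sup_{t\le T}|W_t|)^{2\alpha}$ has all exponential moments, because the supremum has Gaussian tails. This example lies outside (Z$^2$), since $\int_0^Tk_s^2\,\ud s$ is not bounded by a constant.

\end{document}
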